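# The optimal constant for negative character values of a compact simple Lie group is exp(−Θ(dim G))

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garibaldi, Guralnick and Rains proved that every compact connected Lie group $G$ has a constant $c_G>0$ such that each nontrivial irreducible character $\chi$ takes a value with real part at most $-c_G\chi(1)$. They asked how the best constant decays with the rank. We show that $\log(1/c_G)\asymp\dim G$ for simple $G$, with absolute implied constants. The same holds for the constant $c(G)$ that Etingof and Rains attached to asymptotic characters. For $SU(N)$, that constant was known only to lie between $e^{-O(N^2\log N)}$ and $e^{-\Omega(N)}$. The main step is a positivity theorem for oscillatory Harish-Chandra integrals.

## 1. Introduction

For a compact connected Lie group $G$, put
$$c_G=\inf_{\chi\neq1}\Big(-\min_{g\in G}\frac{\operatorname{Re}\chi(g)}{\chi(1)}\Big),$$
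where $\chi$ runs over the nontrivial irreducible characters.

Suppose that $G$ is simple, meaning that its Lie algebra $\mathfrak g$ is simple. Fix an invariant inner product on $\mathfrak g$ and a maximal torus $T$ with Lie algebra $\mathfrak t$. The *asymptotic character* is
$$X(\lambda,x)=\int_G e^{i\langle \operatorname{Ad}(g)\lambda,\,x\rangle}\,dg\qquad(\lambda,x\in\mathfrak t).$$
Following Etingof and Rains [ER], put
$$c(G,\lambda)=-\inf_{x\in\mathfrak t}\operatorname{Re}X(\lambda,x),\qquad c(G)=\inf_{\lambda\ne0}c(G,\lambda).$$

### Previous results

Garibaldi, Guralnick and Rains proved that $c_G>0$ [GGR, Theorem 18.2], by a compactness argument that gives no explicit value. They computed $c_{SU(2)}=-\min_\theta(\sin\theta)/\theta\approx0.2172$. In [GGR, §19] they asked how $c_G$ behaves as the rank grows.

The best previous bounds that I know of are those of Etingof and Rains [ER, Theorem 1.1 and Proposition 6.1]. With $d=\dim G$, they are
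$$c(G)\ \ge\ \frac{e^{-1}(1-e^{-1})^{d/2+1}}{(d/2+1)^{d/2+1}\,(\log(d/2+1))^{d/2}}=d^{-(1/2+o(1))d},\qquad c(SU(N))\le\Big(\frac4{\pi^2}\Big)^{N-2}.$$
They also showed that all but finitely many irreducible characters take a value with real part at most $-c(G)\chi(1)$ [ER, Corollary 1.4]. They asked for the true rate of decay of $c(SU(N))$, which their bounds place between exponential in $N$ and roughly $N^{-N^2}$.

### New results

For real $p\ge3$, let
$$\Omega_p(s)=\Gamma(p/2)\,(2/s)^{p/2-1}J_{p/2-1}(s).$$
Let $\ell_p$ be the first positive zero of $J_{p/2}$, and put $b_p=-\Omega_p(\ell_p)$. This number is continuous in $p$, and it is positive by the interlacing of Bessel zeros. Stirling's formula and the asymptotics of the first zero [AS, 9.5.14, 9.5.18] give
$$b_p=(2/e)^{p/2}\,e^{-O(p^{1/3})}.$$

**Theorem A.** *There is an absolute constant $\kappa>0$ such that every compact connected simple Lie group $G$ of dimension $d$ satisfies*
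$$b_d\ \le\ c_G\ \le\ c(G)\ \le\ e^{-\kappa d}.$$
*More generally, $b_d\le c_G\le e^{-\kappa d}$ for every nonabelian compact connected Lie group $G$, where $d$ is the largest dimension of a simple factor.*

In particular, $c_{SU(N)}$ and $c(SU(N))$ are both $\exp(-\Theta(N^2))$. The lower bound applies to every nontrivial irreducible character, and it is an equality for $SU(2)$.

The lower bound comes from applying a theorem of Kröger on Laplace eigenfunctions to characters. The main new result is the matching upper bound, which follows from the next theorem.

Let $G$ be $SU(N)$, or a group of type $B_n$, $C_n$ or $D_n$, in which case we put $N=2n$. In the standard coordinates on $\mathfrak t$, with exponents denoting multiplicities, put
$$\lambda_k=\begin{cases}(1^k,\,0^{N-2k},\,(-1)^k)&\text{in type }A,\\ (1^k,\,0^{n-k})&\text{in types }B,C,D.\end{cases}$$
For $2k<N$, the vector $-\lambda_k$ is Weyl conjugate to $\lambda_k$, so $X(\lambda_k,\cdot)$ is real.

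**Theorem B.** *There are absolute constants $\varepsilon,\gamma,N_0>0$ such that, for $N\ge N_0$ and $1\le k\le\varepsilon N$,*
$$X(\lambda_k,x)\ge-e^{-\gamma Nk}\qquad\text{for all }x\in\mathfrak t.$$

The proof is a dichotomy. If $x/N$ is far from the scalars in a logarithmic mean sense, then $|X(\lambda_k,x)|\le e^{-\gamma Nk}$ (§5). Otherwise $X(\lambda_k,x)$ is strictly positive, even if some coordinates of $x$ are arbitrarily large (§§6–7).

We do not determine the best constant in the exponent. We also do not settle the conjecture of [GGR, §19] that $c_G=c(G)$, although Theorem A shows that the logarithms of the two constants have the same order.

### Results quoted

Let $G$ be simple. We regard roots and weights as elements of $\mathfrak t$. Write $W$ for the Weyl group, $\rho$ for the half-sum of the positive roots, and $\chi_\mu$ for the irreducible character of highest weight $\mu$.

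Harish-Chandra's formula [HC], which also holds for $U(N)$, states that for regular $\lambda$ and $x$,
$$X(\lambda,x)=\mathrm{const}\cdot\frac{\sum_{w\in W}\operatorname{sgn}(w)e^{i\langle w\lambda,x\rangle}}{\prod_{\alpha>0}\langle\alpha,\lambda\rangle\langle\alpha,x\rangle}.\tag{1}$$
Together with Weyl's formulas it gives (see [GGR, §18])
$$\frac{\chi_\mu(\exp x)}{\chi_\mu(1)}\,X(\rho,x)=X(\mu+\rho,x),\qquad X(\rho,x)=\prod_{\alpha>0}\frac{\sin(\langle\alpha,x\rangle/2)}{\langle\alpha,x\rangle/2}.\tag{2}$$
Finally, by [ER, Theorem 1.2] there is a constant $C(G)$ such that
$$|X(\lambda,x)|\le\frac{C(G)}{|\lambda||x|}\qquad(\lambda,x\ne0).\tag{3}$$

## 2. The lower bound

The next proposition is a special case of Kröger's theorem on the range of an eigenfunction under nonnegative Ricci curvature [K]; see also Bakry and Qian [BQ]. We include a short proof by their gradient comparison method.

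**Proposition 1.** *Let $G$ be simple of dimension $d$, and let $\chi$ be a nontrivial irreducible character. Then $\min\operatorname{Re}\chi\le-b_p\,\chi(1)$ for every real $p\ge d$.*

*Proof.* By continuity we may assume $p>d$. A bi-invariant metric on $G$ has nonnegative Ricci curvature, and $u=\operatorname{Re}\chi/\chi(1)$ is a nonconstant eigenfunction of its Laplacian. Scale the metric so that $\Delta u=-u$. Note that $\max u=u(1)=1$. Suppose that $\min u>-b_p$.

The function $w=\Omega_p$ satisfies
$$w''+\frac{p-1}{s}w'+w=0,\qquad w(s)=1-\frac{s^2}{2p}+O(s^4),$$
and $w'<0$ on $(0,\ell_p)$. For $0\le\theta<1$ we can therefore define a smooth function
$$f_\theta=w^{-1}(\theta u)\colon G\to(0,\ell_p).$$
The two differential equations show that $f=f_\theta$ satisfies
$$\Delta f=\frac{p-1}{f}+\frac{w''(f)}{w'(f)}\big(1-|\nabla f|^2\big).$$

We claim that $\max|\nabla f|^2\ne1$. Otherwise, consider a point where the maximum is attained. There $\operatorname{Hess}f(\nabla f,\cdot)=0$, so the Hessian has rank at most $d-1$. Also $\Delta f=(p-1)/f$ and $\nabla\Delta f=-(p-1)f^{-2}\nabla f$ at this point. Bochner's formula gives
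$$0\ \ge\ \tfrac12\Delta|\nabla f|^2\ \ge\ |\operatorname{Hess}f|^2+\langle\nabla f,\nabla\Delta f\rangle\ \ge\ \frac{(p-1)^2}{(d-1)f^2}-\frac{p-1}{f^2}\ >\ 0,$$
which is absurd.

The number $\max|\nabla f_\theta|^2$ is continuous in $\theta$ and vanishes at $\theta=0$. Hence it is less than $1$ for all $\theta<1$. Letting $\theta\to1$, we see that $w^{-1}(u)$ is $1$-Lipschitz. This function vanishes at the identity, so $u(g)\ge w(\operatorname{dist}(1,g))$ near the identity, with equality at $g=1$. Thus $\Delta u(1)\ge-d/p>-1$, contradicting $\Delta u=-u$. ∎

## 3. From asymptotic characters to characters

Formula (2) compares characters with $X$ only near the identity. To bound $c_G$ from above, we need control on the whole group.

**Proposition 2.** *If $G$ is simple, then $c_G\le c(G)$.*

*Proof.* Characters of the adjoint group pull back to $G$, so we may assume that $G$ is adjoint. Fix a dominant $\lambda\ne0$. Choose dominant elements $\mu_M$ of the root lattice with $\mu_M/M\to\lambda$ as $M\to\infty$. Put $\psi_M=\chi_{\mu_M}/\chi_{\mu_M}(1)$, and let $g_M\in T$ minimize $\operatorname{Re}\psi_M$. It suffices to show that
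$$\liminf_M\operatorname{Re}\psi_M(g_M)\ge-c(G,\lambda).$$
Pass to a subsequence that realizes the lower limit and along which $g_M\to g$.

*Case $g=1$.* Write $g_M=\exp x_M$ with $x_M\to0$. By (2),
$$\psi_M(g_M)=\frac{X\big((\mu_M+\rho)/M,\ Mx_M\big)}{X(\rho,x_M)}.$$
The denominator tends to $1$. By continuity and (3), $X((\mu_M+\rho)/M,\cdot)\to X(\lambda,\cdot)$ uniformly on $\mathfrak t$. The claim follows.

*Case $g\ne1$.* Choose a root $\alpha$ whose character $e^\alpha$ on $T$ satisfies $e^\alpha(g)\neq1$. Let $\pi_M(\nu)$ be the multiplicity of the weight $\nu$ in $\chi_{\mu_M}$, divided by $\chi_{\mu_M}(1)$.

By (2), $\psi_M(\exp(x/M))\to X(\lambda,x)$ for each $x$. By Lévy's continuity theorem, the law of $\langle\nu,\alpha^\vee\rangle/M$ under $\pi_M$ converges weakly to the law of $\langle\operatorname{Ad}(h)\lambda,\alpha^\vee\rangle$ for Haar-random $h\in G$. This function of $h$ is real analytic, and it is not identically zero because $\mathfrak g$ is simple. So the limit law has no atom at $0$, and
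$$q_M:=\pi_M\big\{\nu:\langle\nu,\alpha^\vee\rangle\in\{0,1\}\big\}\longrightarrow0.$$

By $\mathfrak{sl}_2$-theory, $\pi_M$ is unimodal on each string $\nu+\mathbb Z\alpha$. Its maximum on the string is attained at the unique point whose pairing with $\alpha^\vee$ is $0$ or $1$. Hence
$$|1-e^\alpha(g_M)|\,|\psi_M(g_M)|\le\sum_\nu|\pi_M(\nu)-\pi_M(\nu-\alpha)|=2q_M.$$
So $\psi_M(g_M)\to0$. This suffices, since $c(G,\lambda)\ge0$ by (3). ∎

## 4. A determinant formula

In §§4, 5 and 7, the group $G$ is classical and $1\le k\le N/18$.

In type $A$ we work with $U(N)$ and allow all $x\in\mathbb R^N$. Since $\lambda_k$ has trace zero, adding a scalar to $x$ does not change $X(\lambda_k,x)$. Define $\xi\in\mathbb R^N$ by
$$\xi=x/N\quad\text{in type }A,\qquad \xi=(x,-x)/N\quad\text{in types }B,C,D.$$
For any $\xi\in\mathbb R^N$ and any entire function $f$, put
$$P(z)=\prod_{j=1}^N(z-i\xi_j),\qquad L_\xi(f)=\frac1{2\pi i}\oint\frac{f(z)}{P(z)}\,dz,$$
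where the contour encloses all zeros of $P$.

The substitution $z\mapsto-z$ gives
$$L_\xi(f(z))=(-1)^{N-1}L_{-\xi}(f(-z)).\tag{4}$$
If $f$ is a polynomial of degree at most $N-2$, then closing the contour to the left gives
$$L_\xi(fe^{Nz})=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{f(z)e^{Nz}}{P(z)}\,dz.\tag{5}$$

For $\sigma\in\{0,1\}$, let
$$H_\sigma(\xi)=\big[L_\xi(z^{a+2b+\sigma}e^{Nz})\big]_{0\le a,b<k}.$$
Define $D(\xi)=\det H_0(\xi)$ in types $B$ and $C$, and $D(\xi)=\det H_1(\xi)$ in type $D$. In type $A$, define
$$D(\xi)=\det\begin{pmatrix}\big[L_\xi(z^{a+b}e^{Nz})\big]_{0\le a<k,\ 0\le b<2k}\\[3pt] \big[L_\xi(z^{a+b}e^{-Nz})\big]_{0\le a<k,\ 0\le b<2k}\end{pmatrix}.$$
Let $m$ be the size of this determinant, so $m=2k$ in type $A$ and $m=k$ otherwise.

Reductions of the following kind are standard; compare Gorin and Panova [GP].

**Lemma 3.** *We have $D(0)\neq0$ and $X(\lambda_k,x)=D(\xi)/D(0)$.*

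*Proof.* Write $\operatorname{Van}$ for the Vandermonde determinant. We begin with a general identity. Let $v_1,\dots,v_l$ be distinct complex numbers, let $Q(v)=\prod_j(v-v_j)$, and put
$$\Lambda(f)=\frac1{2\pi i}\oint\frac{f(v)}{Q(v)}\,dv=\sum_j\frac{f(v_j)}{Q'(v_j)}.$$
Matrix multiplication shows that, for any $l$ entire functions $f_a$,
$$\frac{\det[f_a(v_j)]}{\operatorname{Van}(v)}=\pm\det[\Lambda(v^bf_a)]_{0\le a,b<l}.$$
We have $\Lambda(v^j)=0$ for $0\le j<l-1$, and $\Lambda(v^{l-1})=1$. So if the functions $f_a$ are $1,v,\dots,v^{l-m-1},g_0,\dots,g_{m-1}$, the matrix on the right is block triangular after reordering, and
$$\frac{\det[f_a(v_j)]}{\operatorname{Van}(v)}=\pm\det[\Lambda(v^bg_a)]_{0\le a,b<m}.\tag{6}$$

Now take $x$ generic and put $z_j=i\xi_j$. Below, "const" denotes a factor independent of $x$.

*Type $A$.* Formula (1) reads
$$X(y,x)=\mathrm{const}\cdot\frac{\det[e^{Ny_az_j}]}{\operatorname{Van}(y)\operatorname{Van}(z)}.$$
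Let $y\to\lambda_k$. In the confluent limit, the rows become the functions $z^a$ for $0\le a<N-2k$ and $z^ae^{\pm Nz}$ for $0\le a<k$. By (6), $X(\lambda_k,x)=\mathrm{const}\cdot D(\xi)$.

*Types $B$, $C$, $D$.* Formula (1) reads
$$X(y,x)=\mathrm{const}\cdot\frac{\det[\phi(y_a,z_j)]_{1\le a,j\le n}}{\operatorname{Van}(y_1^2,\dots,y_n^2)\operatorname{Van}(z_1^2,\dots,z_n^2)}.$$
Here $\phi(y,z)=\sinh(Nyz)/(yz)$ in types $B$ and $C$. In type $D$ the formula holds with $\phi(y,z)=\cosh(Nyz)$ provided $y_n=0$, which we assume.

In both cases $\phi$ is an entire function of $y^2$ and $z^2$. Let $y\to\lambda_k$. Confluence at $y^2=0$ gives the rows $z^{2a}$ for $0\le a<n-k$. Confluence at $y^2=1$ gives, after a constant invertible triangular change, the rows
$$g_a(z^2)=\begin{cases}z^{-1}\cdot(\text{odd part of }z^ae^{Nz})&\text{in types }B,C,\\ \text{even part of }z^ae^{Nz}&\text{in type }D,\end{cases}$$
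for $0\le a<k$.

Apply (6) with $v_j=z_j^2$ for $1\le j\le n$. The substitution $v=z^2$ gives $\Lambda(v^bg_a)=L_\xi(z^{2b+1}g_a(z^2))$. Since $P$ is even, $L_\xi$ annihilates even functions. So this entry equals $L_\xi(z^{a+2b+\sigma}e^{Nz})$, with $\sigma=0$ in types $B,C$ and $\sigma=1$ in type $D$.

In all types, then, $X(\lambda_k,x)=\mathrm{const}\cdot D(\xi)$ for generic $x$. By continuity this holds for all $x$. Since $X(\lambda_k,0)=1$, the lemma follows. ∎

## 5. Far from the scalars, $X$ is small

For $h\in\mathbb R$, define
$$U(h)=\frac1N\log|P(1+ih)|=\frac1{2N}\sum_{j=1}^N\log\big(1+(h-\xi_j)^2\big).$$
Call $\xi$ *centered* if $U(0)\le2U(h)$ for all $h$.

In type $A$ we can make $\xi$ centered by adding a scalar to $x$, so that $U$ attains its minimum at $0$. In the other types $\xi$ is automatically centered, because $(1+(h-y)^2)(1+(h+y)^2)\ge1+y^2$.

**Proposition 4.** *If $\xi$ is centered, then*
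$$|X(\lambda_k,x)|^{1/m}\le eN\Big(\frac{12eN}{k}\Big)^k e^{-NU(0)/4}.$$

*Proof.* We bound $|D(0)|$ from below and $|D(\xi)|$ from above.

We have $L_0(z^je^{Nz})=N^{N-1-j}/(N-1-j)!$ for $0\le j<N$. Put $y_b=N-1-\sigma-2b$. The $(a,b)$ entry of $H_\sigma(0)$ is
$$\frac{N^{y_b}}{y_b!}\cdot N^{-a}\cdot y_b(y_b-1)\cdots(y_b-a+1).$$
Vandermonde's formula therefore gives
$$|\det H_\sigma(0)|=\prod_{b=0}^{k-1}\frac{N^{y_b}}{y_b!}\ \prod_{a=0}^{k-1}\frac{2^aa!}{N^a}.$$
Since $N-y_b\le2k\le N/2$, we have
$$\frac{N^{y_b}}{y_b!}\ge4^{-k}\frac{N^N}{N!}\ge4^{-k}\frac{e^{N-1}}{\sqrt N}.$$
Also $a!/N^a\ge k!/N^k\ge(k/(eN))^k$ for $a<k$.

In type $A$, use (4) at $\xi=0$. Up to signs of rows and the order of columns, the matrix defining $D(0)$ is
$$\begin{pmatrix}H_0(0)&H_1(0)\\H_0(0)&-H_1(0)\end{pmatrix}.$$
So $|D(0)|=2^k|\det H_0(0)\det H_1(0)|$. In every type we obtain
$$|D(0)|^{1/m}\ge\frac{e^{N-1}}{\sqrt N}\Big(\frac k{4eN}\Big)^k.\tag{7}$$

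Next, $1+h^2\le2(1+(h-\xi_j)^2)(1+\xi_j^2)$ for each $j$. Taking the geometric mean over $j$ gives
$$|1+ih|\le\sqrt2\,e^{U(h)+U(0)}\le\sqrt2\,e^{3U(h)}.$$
Each entry of the matrix defining $D(\xi)$ has the form $L_\xi(z^je^{\pm Nz})$ with $j\le3k-2$. By (5),
$$\begin{aligned}|L_\xi(z^je^{Nz})|&\le\frac{e^N}{2\pi}\int_{\mathbb R}|1+ih|^{3k}e^{-NU(h)}\frac{dh}{1+h^2}\\ &\le e^N3^k\sup_he^{-(N-9k)U(h)}\ \le\ e^N3^ke^{-NU(0)/4}.\end{aligned}$$
The vector $-\xi$ is also centered and has the same value of $U(0)$. So by (4) the same bound holds with $e^{-Nz}$ in place of $e^{Nz}$. Hadamard's inequality gives
$$|D(\xi)|^{1/m}\le\sqrt N\,e^N3^ke^{-NU(0)/4}.$$
Divide by (7) and apply Lemma 3. ∎

## 6. A nonvanishing criterion for Hankel determinants

The following lemma shows that Hankel determinants of large size are nonzero, using only information about one function of one variable. The proof applies the classical method of majorants to the Toda recursion.

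**Lemma 5.** *Let $F$ be holomorphic and zero-free on $|t|<R$, and let $A\in\mathbb C\setminus\{0\}$. Suppose that*
$$\left|\frac{(\log F)''(t)}A-1\right|\le\frac1{32}\qquad(|t|<R).$$
*Then $\det[F^{(a+b)}(0)]_{0\le a,b<k}\ne0$ for $1\le k\le|A|R^2/2048$.*

*Proof.* Rescaling $t$, we may assume $R=4$, so that $k\le|A|/128$.

*The recursion.* Put $\tau_0=1$ and $\tau_j=\det[F^{(a+b)}]_{0\le a,b<j}$. The Desnanot–Jacobi identity gives the Toda equation
$$\tau_{j+1}\tau_{j-1}=\tau_j\tau_j''-(\tau_j')^2.$$
When $\tau_j(0)\ne0$, let $E_j$ be the germ of $(\log\tau_j)''$ at $0$. Then $E_0=0$, and
$$\tau_{j+1}\tau_{j-1}=\tau_j^2E_j\qquad(j\ge1).\tag{8}$$
For $j\ge1$, write $E_j=jA(1+\eta_j)$.

Suppose that $\tau_0,\dots,\tau_j$ are nonzero at $0$. Then (8) gives $E_{i+1}-2E_i+E_{i-1}=(\log E_i)''$ for $1\le i<j$. Summing twice,
$$\eta_j=\eta_1+\frac1A\sum_{i=1}^{j-1}\frac{j-i}{j}\,\big(\log(1+\eta_i)\big)''.\tag{9}$$

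*The majorant.* For power series in $t$, write $f\ll g$ if each coefficient of $f$ is bounded in modulus by the corresponding coefficient of $g$. Put
$$\varphi(t)=\frac1{16}\sum_{l\ge0}\frac{t^l}{(l+1)^2}.$$
We have
$$\sum_{a=0}^l\frac1{(a+1)^2(l-a+1)^2}=\frac1{(l+2)^2}\sum_{a=0}^l\Big(\frac1{a+1}+\frac1{l-a+1}\Big)^2\le\frac8{(l+1)^2},$$
so $\varphi^2\ll\varphi/2$. Since all coefficients are nonnegative, it follows that $\varphi(t+s)^2\ll\varphi(t+s)/2$ for $0\le s<1$. For the same reason, the coefficients of $\varphi(t+s)$ and $\varphi''(t+s)$ increase with $s$. Note also that $\varphi(s)<1$.

Cauchy's estimate on $|t|<4$, together with $(l+1)^2\le4^l$, gives $\eta_1\ll\varphi/2$.

Put $s_j=\frac12\sqrt{j/k}$. For $0\le i<j\le k$ we have
$$s_{i+1}-s_i\ge\frac1{4\sqrt{kj}},\qquad s_j-s_i\ge\frac{j-i}{4\sqrt{kj}}.$$
Hence
$$\int_{s_i}^{s_{i+1}}(s_j-s)\,ds\ \ge\ \tfrac12(s_{i+1}-s_i)(s_j-s_i)\ \ge\ \frac{j-i}{32kj}.$$
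By monotonicity in $s$ and Taylor's formula with integral remainder,
$$\sum_{i=1}^{j-1}\frac{j-i}j\,\varphi''(t+s_i)\ \ll\ 32k\int_0^{s_j}(s_j-s)\,\varphi''(t+s)\,ds\ \ll\ 32k\,\varphi(t+s_j).\tag{10}$$

*The induction.* We prove that for $1\le j\le k$,
$$\tau_j(0)\ne0\qquad\text{and}\qquad\eta_j\ll\varphi(t+s_j).$$
This holds for $j=1$. Let $j\ge2$, and assume it holds for all smaller indices.

Since $|\eta_{j-1}(0)|\le\varphi(s_{j-1})<1$, we have $E_{j-1}(0)\ne0$. So $\tau_j(0)\ne0$ by (8), and (9) applies. For $1\le i<j$,
$$\log(1+\eta_i)\ll\sum_{l\ge1}\varphi(t+s_i)^l\ll2\varphi(t+s_i).$$
By (9) and (10),
$$\eta_j\ll\Big(\frac12+\frac{64k}{|A|}\Big)\varphi(t+s_j)\ll\varphi(t+s_j).$$
This completes the induction. ∎

## 7. Near the scalars, $X$ is positive

**Proposition 6.** *There are absolute constants $\delta,N_1>0$ and $0<\varepsilon_1\le1/18$ with the following property. Let $N\ge N_1$ and $1\le k\le\varepsilon_1N$, and let $\xi\in\mathbb R^N$ satisfy $U(0)\le\delta$. Let $r$ be a nonzero polynomial of degree at most $2k$ with no zeros in $\operatorname{Re}z>0$. Then*
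$$\det\big[L_\xi(z^{a+b}\,r(z)\,e^{Nz})\big]_{0\le a,b<k}\ne0.$$

*Proof.* If not, there is a sequence of counterexamples $(N,k,\xi,r)$ along which
$$N\to\infty,\qquad k/N\to0,\qquad U(0)\to0.$$
All limits below are taken along this sequence. On the half-plane $\operatorname{Re}z>0$, define a holomorphic function $V_N$ by
$$e^{NV_N(z)}=e^{N(z-1)}\,\frac{r(z)}{r(1)}\,\frac{P(1)}{P(z)},\qquad V_N(1)=0.$$

**Step 1: the limiting phase.** We show that
$$V_N(z)\to V(z):=z-1-\log z$$
locally uniformly on $\operatorname{Re}z>0$. The derivatives then converge locally uniformly as well.

We have
$$V_N'(z)=1-\frac1N\sum_j\frac1{z-i\xi_j}+\frac{r'(z)}{Nr(z)}.$$
Let $\operatorname{Re}z\ge s>0$. The last term has modulus at most $2k/(Ns)$, and
$$\Big|\frac1{z-i\xi_j}-\frac1z\Big|\le\min\Big(\frac{|\xi_j|}{s^2},\frac2s\Big).$$
Moreover,
$$\frac1N\sum_j\min(1,\xi_j^2)\le\frac{2U(0)}{\log2}\longrightarrow0.\tag{11}$$
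By Cauchy–Schwarz, $V_N'\to1-1/z$ uniformly on $\operatorname{Re}z\ge s$. This proves the claim.

**Step 2: the tails.** For $0\le j\le2k-2$, put
$$T_j=\int_{\operatorname{Re}z=1,\ |\operatorname{Im}z|\ge1}(z-1)^je^{NV_N(z)}\,dz,$$
with both rays oriented upward.

By (11), for large $N$ at least half of the coordinates of $\xi$ lie in $[-\frac12,\frac12]$. Hence $|P(1+ih)|\ge(1+h^2/4)^{N/4}$ for $|h|\ge1$. Every zero of $r$ is at distance at least $1$ from the point $1$, so $|r(1+ih)/r(1)|\le(1+|h|)^{2k}$. Also $|P(1)|=e^{NU(0)}$.

For $|h|\ge1$ we have $1+|h|\le(1+h^2/4)^4$. Therefore, for large $N$,
$$|T_j|\le e^{NU(0)}\int_{|h|\ge1}\Big(1+\frac{h^2}4\Big)^{16k-N/4}\frac{dh}{h^2}\le2e^{NU(0)}\Big(\frac54\Big)^{16k-N/4}\le e^{-N/20}.\tag{12}$$
The last inequality uses $\frac14\log\frac54>\frac1{20}$.

**Step 3: the central integral.** For complex $t$, put
$$\Phi(z)=V_N(z)+t(z-1),\qquad F_0(t)=\int_{1-i}^{1+i}e^{N\Phi(z)}\,dz.$$
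Let $|t|\le1/100$. By Step 1 and Rouché's theorem, for large $N$ the function $\Phi'$ has a unique zero $\zeta=\zeta_N(t)$ in $|z-1|<1/2$. Uniformly in $t$,
$$\zeta_N(t)\to\frac1{1+t},\qquad S_N(t):=\Phi(\zeta_N(t))\to S(t):=\log(1+t)-t.$$

For real $h$ with $|h|\le1$, put
$$g(h)=\Phi(\zeta+ih)-\Phi(\zeta)=-h^2\int_0^1(1-s)\,V_N''(\zeta+ish)\,ds.\tag{13}$$
As $N\to\infty$ and $t\to0$, formula (13) shows that $g(h)/h^2$ converges uniformly to $V(1+ih)/h^2$. For $|h|\le1$,
$$\operatorname{Re}V(1+ih)=-\tfrac12\log(1+h^2)\le-h^2/3.$$
We can therefore fix $t_0\in(0,1/100]$ such that, for all large $N$ and all $|t|\le t_0$:

- $\operatorname{Re}g(h)\le-h^2/4$ for $|h|\le1$;
- $\operatorname{Re}\Phi\le-1/4$ on the segments $[1-i,\zeta-i]$ and $[\zeta+i,1+i]$.

Deform the path of integration to $1-i\to\zeta-i\to\zeta+i\to1+i$. This gives
$$F_0(t)=ie^{NS_N(t)}\int_{-1}^1e^{Ng(h)}\,dh+O(e^{-N/4}).$$
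By (13), $Ng(y/\sqrt N)\to-(1+t)^2y^2/2$, uniformly for $|t|\le t_0$ and bounded $y$. Also $|e^{Ng(y/\sqrt N)}|\le e^{-y^2/4}$ for $|y|\le\sqrt N$. Hence, uniformly for $|t|\le t_0$,
$$F_0(t)=i\sqrt{\frac{2\pi}N}\ \frac{e^{NS_N(t)}}{1+t}\,(1+o(1))+O(e^{-N/4}).\tag{14}$$
Since $|S(t)|\le|t|^2\le10^{-4}$, the main term has modulus at least $e^{-N/50}$ for large $N$.

**Step 4: applying Lemma 5.** For nonreal $t$, the integral of $e^{N\Phi}$ over the whole line diverges. We need only the first $2k-1$ moments, so we restore the tails by a Taylor polynomial:
$$F(t)=F_0(t)+\sum_{j=0}^{2k-2}\frac{(Nt)^j}{j!}\,T_j.$$
The function $F$ is entire. By (5), there is a constant $K\ne0$, independent of $j$, such that
$$F^{(j)}(0)=K\,L_\xi\big((N(z-1))^j\,r(z)\,e^{Nz}\big)\qquad(0\le j\le2k-2).\tag{15}$$

By (12), $|F-F_0|\le e^{-N/20+N/100}=e^{-N/25}$ on $|t|\le t_0$. This is negligible compared with the main term of (14). So for large $N$ the function $F$ has no zeros on $|t|\le t_0$. The harmonic functions $N^{-1}\log|F|$ converge uniformly on this disc to $\operatorname{Re}S$. Differentiating,
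$$-\frac1N(\log F)''(t)\longrightarrow-S''(t)=\frac1{(1+t)^2}$$
uniformly on $|t|\le t_0/2$. On this smaller disc, $|(1+t)^{-2}-1|<1/64$.

Thus for large $N$, Lemma 5 applies with $A=-N$ and $R=t_0/2$. Since $k/N\to0$, it gives $\det[F^{(a+b)}(0)]_{0\le a,b<k}\ne0$.

By (15), this says that the bilinear form $(f_1,f_2)\mapsto L_\xi(f_1f_2\,re^{Nz})$ is nondegenerate on polynomials of degree less than $k$. That contradicts the choice of the counterexamples. ∎

**Proposition 7.** *If $N\ge N_1$, $1\le k\le\varepsilon_1N$ and $U(0)\le\delta$, then $X(\lambda_k,x)>0$.*

*Proof.* The set of $x$ with $U(0)\le\delta$ is star-shaped about $0$. The function $X(\lambda_k,\cdot)$ is real and continuous, and it equals $1$ at $0$. By Lemma 3, it suffices to show that $D(\xi)\ne0$ on this set.

Suppose that $D(\xi)=0$. A linear relation among the columns gives a nonzero polynomial $q$ of degree at most $2k-1$ such that
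$$L_\xi(z^a\,q(z)\,e^{Nz})=0\qquad(0\le a<k).\tag{16}$$
We may assume that $q$ has at most $k-1$ zeros in $\operatorname{Re}z>0$, counted with multiplicity, for the following reasons.

- In types $B$, $C$ and $D$, the polynomial $q$ is even or odd, so this is automatic.
- In type $A$, (16) also holds with $e^{-Nz}$ in place of $e^{Nz}$. One of the half-planes $\operatorname{Re}z>0$ and $\operatorname{Re}z<0$ contains at most $k-1$ zeros of $q$. If it is the left one, replace $\xi$ by $-\xi$ and $q(z)$ by $q(-z)$. Then (16) holds by (4), and $U(0)$ is unchanged.

Factor $q=q_+r$, where $q_+$ collects the zeros in $\operatorname{Re}z>0$. Then $\deg q_+<k$, and $r$ satisfies the hypotheses of Proposition 6. By (16), the coefficient vector of $q_+$ is a nonzero element of the kernel of
$$\big[L_\xi(z^{a+b}re^{Nz})\big]_{0\le a,b<k}.$$
This contradicts Proposition 6. ∎

## 8. Proofs of the theorems

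**Proof of Theorem B.** Choose $0<\varepsilon\le\varepsilon_1$ with $\varepsilon\log(12e/\varepsilon)\le\delta/16$. Choose $N_0\ge N_1$ such that $eN\le e^{\delta N/16}$ for all $N\ge N_0$.

Let $N\ge N_0$, $1\le k\le\varepsilon N$ and $x\in\mathfrak t$. As explained in §5, we may assume that $\xi$ is centered.

If $U(0)\le\delta$, then $X(\lambda_k,x)>0$ by Proposition 7.

If $U(0)>\delta$, apply Proposition 4. The quantity $(12eN/k)^k$ increases with $k$ for $k\le N$, so it is at most $e^{\delta N/16}$. Hence $|X(\lambda_k,x)|^{1/m}\le e^{-\delta N/8}$. Since $m\ge k$, the theorem holds with $\gamma=\delta/8$. ∎

**Proof of Theorem A.** Let $G$ be simple. Propositions 1 and 2 give $b_d\le c_G\le c(G)$. The number $c(G)$ depends only on the Lie algebra.

Suppose that $G$ is classical with $N\ge\max(N_0,1/\varepsilon)$. Take $k=\lfloor\varepsilon N\rfloor\ge\varepsilon N/2$ in Theorem B. Since $d\le N^2$ in every classical type,
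$$c(G)\le c(G,\lambda_k)\le e^{-\gamma\varepsilon N^2/2}\le e^{-\gamma\varepsilon d/2}.$$

Only finitely many simple Lie algebras remain. For these we use the product formula in (2). Every factor lies in $[-1/\pi,1]$, so $c(G)\le c(G,\rho)\le1/\pi$. Thus $c(G)\le e^{-\kappa d}$ for all simple $G$, once the absolute constant $\kappa>0$ is small enough.

Finally, let $G$ be any nonabelian compact connected Lie group, and let $d$ be the largest dimension of a simple factor. Then $G$ maps onto an adjoint simple group of dimension $d$, so $c_G\le e^{-\kappa d}$.

For the lower bound, let $\chi$ be a nontrivial irreducible character. If the central torus acts nontrivially, then $\chi$ takes the value $-\chi(1)$. Otherwise, pull $\chi$ back to the product of the simply connected covers of the simple factors. There it is a product of irreducible characters, at least one of which is nontrivial. Apply Proposition 1 to that factor with $p=d$, and take the identity in the other factors. This gives $\min\operatorname{Re}\chi\le-b_d\,\chi(1)$. ∎

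**Remark.** The order $Nk$ of the exponent in Theorem B cannot be improved. For $SU(N)$ and odd $k$, the symmetry of $X$ and formula (2) give
$$X(\lambda_k,4\rho)=X(\rho,4\lambda_k)=\Big(\frac{\sin2}2\Big)^{2k(N-2k)}\Big(\frac{\sin4}4\Big)^{k^2}\le-e^{-2Nk}.$$
So $c(SU(N),\lambda_k)=\exp(-\Theta(Nk))$, uniformly for $N\ge N_0$ and odd $k\le\varepsilon N$.
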